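\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\F}{\mathbb{F}}

\title{Detecting rigid fields via Hilbert's Theorem 90}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and $F$ a field with a primitive $p$th root of unity.
Chebolu, Min\'a\v{c} and Quadrelli proved that $F$ is $p$-rigid exactly when two canonical extensions $F^{(3)}$ and $F^{\{3\}}$ of $F$ are equal.
We give a short proof which uses only Kummer theory, Hilbert's Theorem 90 and a count of hyperplanes.
It needs no Brauer groups, valuations or structure theory of pro-$p$ groups, and no finiteness assumption on $F$.
The same tools show that the $p$-extensions of a $p$-rigid field are contained in fields generated by non-nested radicals.
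\end{abstract}

\maketitle

\section{Introduction}

Since Cardano's formula for the cubic, solving an equation by radicals has usually meant placing one radical inside another.
Galois theory explains why: a solvable extension is climbed one cyclic step at a time, and each step calls for a root of an element produced by the earlier steps.
Over the $p$-rigid fields, however, roots of elements of the ground field suffice to reach every $p$-extension.
This paper concerns a theorem which recognizes these fields from the first two layers of their $p$-extensions.

Throughout, $p$ is an odd prime, every field contains a primitive $p$th root of unity, and $\dot F$ is the multiplicative group of a field $F$.
An element $a\in\dot F\smallsetminus\dot F^p$ is \emph{$p$-rigid} if the norm of every nonzero element of $F(\sqrt[p]{a})$ lies in $\langle a\rangle\dot F^p$.
The field $F$ is \emph{$p$-rigid} if all such $a$ are.
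For odd $p$ these fields were studied by Ware \cite{ware}.
Engler and Koenigsmann \cite{EK} used valuations to show that rigidity is hereditary, that is, it passes to $p$-extensions.

Put $F^{(2)}=F(\sqrt[p]{F})$.
The Galois extensions of $F^{(2)}$ of degree $p$ generate a field $F^{\{3\}}$, and those among them which are Galois over $F$ generate a subfield $F^{(3)}$.
We give a new proof of the following result of Chebolu, Min\'a\v{c} and Quadrelli \cite[Theorem~A]{CMQ}.

\begin{thmA}
For $p$ odd, a field $F$ containing a primitive $p$th root of unity satisfies $F^{(3)}=F^{\{3\}}$ if and only if it is $p$-rigid.
\end{thmA}

The analogue for $p=2$ is older.
It was proved with Galois cohomology by Adem, Gao, Karagueuzian and Min\'a\v{c} \cite{AGKM}, and with quadratic forms and norm maps by Leep and Smith \cite{LS}.

For $p$ odd, the hard implication is that rigidity forces $F^{(3)}=F^{\{3\}}$.
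The proof in \cite{CMQ} first establishes hereditary rigidity, using a structure theorem of Min\'a\v{c} and Swallow \cite{MS} and the Merkurjev--Suslin description of the $p$-torsion of the Brauer group.
It then finds a presentation of the maximal pro-$p$ Galois group, by means of a criterion of Symonds and Weigel and the classification of torsion-free locally powerful pro-$p$ groups.
Quadrelli \cite{Q} later gave a group-theoretic proof of Theorem~A for $\dot F/\dot F^p$ finite.
That proof uses the structure of Bloch--Kato pro-$p$ groups, and takes from \cite{CMQ} the equivalence between rigid fields and powerful Galois groups.

Our proof bypasses hereditary rigidity and never determines the Galois group.
Let $L=F^{(2)}$, and let $R$ be the group of all $p$th roots of elements of $\dot F$.
We show directly that $\dot L/R$ is $p$-divisible when $F$ is $p$-rigid.
By Hilbert's Theorem 90, elements of degree $p$ over $F$ are divisible in $\dot L/R$ by every power of $p$.
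A norm relation writes some $p$-power of any element of $\dot L$ in terms of such elements.
Finally that $p$-power can be cancelled, because $\dot L/R$ has no $p$-torsion.
For the converse, which \cite[Theorem~4.3]{CMQ} proves by an elementary construction in a bicyclic extension, we compute a single norm in a cyclic extension.

The ingredients have precedents.
Lemma~\ref{lem:criterion} is the standard reformulation, also used in \cite[\S2.3]{CMQ}.
Lemma~\ref{lem:torsion} is of a kind familiar from the theory of radical extensions (cf.\ \cite{GV}).
Lemma~\ref{lem:cyclic} is essentially \cite[Lemma~3.12]{CMQ}, where it is deduced from \cite{MS}; the nilpotence of $\sigma-1$, on which our direct proof rests, is a basic tool of \cite{MS}.
The norm relation is classical, and so is its use to recover the units of a number field from those of its subfields; see \cite{BFHP} and the references there.
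As far as we know, combining these facts to prove Theorem~A is new.
All of them are proved below, and only Kummer theory and Hilbert's Theorem 90 are quoted.

Section~\ref{sec:prel} recalls these two tools and reformulates the equality $F^{(3)}=F^{\{3\}}$.
Section~\ref{sec:rigid} proves the divisibility statement.
The proof of Theorem~A is completed in \S\ref{subsec:proof}.
In \S\ref{subsec:higher}, which is not needed for Theorem~A, we treat the higher fields $F^{(n)}$ and $F^{\{n\}}$.

\section{Preliminaries}\label{sec:prel}

\subsection{Kummer theory and norms}
We work inside a fixed separable closure of $F$, and write $\mu_n$ for its group of $n$th roots of unity.
We use the following two facts \cite[Ch.~VI, \S\S6 and 8]{lang}.

\smallskip
\emph{Kummer theory.}
The Galois extensions of degree $p$ of a field $K$ are the fields $K(\sqrt[p]{c})$ with $c\in\dot K\smallsetminus\dot K^p$.
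If $\Delta$ is a subgroup of $\dot K$ and $M=K(\sqrt[p]{\Delta})$, then $M/K$ is abelian of exponent dividing $p$, and
\begin{equation}\label{eq:kummer}
\dot K\cap\dot M^p=\Delta\dot K^p.
\end{equation}

\emph{Hilbert's Theorem 90.}
If $M/K$ is a finite cyclic extension with Galois group $\langle\sigma\rangle$, then every element of $M$ of norm $1$ has the form $\sigma(y)/y$ with $y\in\dot M$.

\subsection{The field $F^{(2)}$}
From now on we write
\[
R=\{r : r^p\in\dot F\},\qquad L=F^{(2)}=F(R),\qquad \Gamma=\Gal(L/F).
\]
Then $\mu_p\subseteq\dot F\subseteq R\cap\dot L^p$, and $\sigma^p=1$ for all $\sigma\in\Gamma$.
For $r\in R$ and $\sigma\in\Gamma$ we have $\sigma(r)=\zeta r$ with $\zeta\in\mu_p$.
As $p$ is odd, this gives
\begin{equation}\label{eq:normR}
\prod_{i=0}^{p-1}\sigma^i(r)=\zeta^{p(p-1)/2}\,r^p=r^p.
\end{equation}

\begin{lem}\label{lem:criterion}
One has $F^{(3)}=F^{\{3\}}$ if and only if $\Gamma$ acts trivially on $\dot L/\dot L^p$.
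\end{lem}

\begin{proof}
Let $x\in\dot L\smallsetminus\dot L^p$.
The conjugates of $L(\sqrt[p]{x})$ over $F$ are the fields $L(\sqrt[p]{\sigma(x)})$, $\sigma\in\Gamma$.
By \eqref{eq:kummer}, $L(\sqrt[p]{x})/F$ is therefore Galois exactly when $\Gamma$ stabilizes the subgroup of $\dot L/\dot L^p$ generated by the class of $x$.
This subgroup has order $p$, so it has no automorphism of order $p$, and $\Gamma$ stabilizes it only if it fixes it pointwise.
Hence $F^{(3)}=L(\sqrt[p]{\Delta})$, where $\Delta\supseteq\dot L^p$ is the group of elements of $\dot L$ whose class is fixed by $\Gamma$.
Since $F^{\{3\}}=L(\sqrt[p]{L})$, by \eqref{eq:kummer} the two fields agree exactly when $\Delta=\dot L$.
\end{proof}

\section{Rigid fields}\label{sec:rigid}

\subsection{Extracting roots modulo $R$}
The first lemma holds for every $F$.

\begin{lem}\label{lem:torsion}
If $x\in\dot L$ and $x^p\in R$, then $x\in R$.
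\end{lem}

\begin{proof}
Let $\sigma\in\Gamma$ and $r=\sigma(x)/x$.
Since $x^p\in R$, we have $r^p=\sigma(x^p)/x^p\in\mu_p$, so $r\in R$.
By \eqref{eq:normR},
\[
\frac{\sigma(x^p)}{x^p}=r^p=\prod_{i=0}^{p-1}\sigma^i(r)=\frac{\sigma^p(x)}{x}=1.
\]
Thus $x^p$ is fixed by $\Gamma$ and lies in $F$.
\end{proof}

\subsection{Extensions of degree $p$}
Here is the one place in this section where rigidity is used directly.

\begin{lem}\label{lem:cyclic}
Let $a\in\dot F\smallsetminus\dot F^p$ be $p$-rigid and let $K=F(\sqrt[p]{a})$.
Then $\dot K\subseteq R\dot K^{p^n}$ for every $n\geq1$.
\end{lem}

\begin{proof}
Put $\alpha=\sqrt[p]{a}$ and let $\sigma$ generate $\Gal(K/F)$.
As $\sigma(\alpha)/\alpha\in\dot F$, the automorphism $\sigma$ acts on the $\F_p$-vector space
\[
V=\dot K/\langle\alpha\rangle\dot F\dot K^p.
\]
Let $x\in\dot K$.
By rigidity and \eqref{eq:normR},
\[
N_{K/F}(x)=a^kf^p=N_{K/F}(\alpha^kf)
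\]
for some integer $k$ and some $f\in\dot F$.
By Hilbert's Theorem 90, $x=\alpha^kf\cdot\sigma(y)/y$ with $y\in\dot K$.
So $\sigma-1$ is surjective on $V$.
But $(\sigma-1)^p=\sigma^p-1=0$ on $V$, and hence $V=0$.
Therefore $\dot K\subseteq R\dot K^p$, and the claim follows by iteration.
\end{proof}

\subsection{The $p$th power classes of $F^{(2)}$}
We now pass from the extensions of degree $p$ to their compositum in one step.

\begin{thm}\label{thm:divisible}
If $F$ is $p$-rigid, then $\dot L=R\dot L^p$.
\end{thm}

\begin{proof}
Let $x\in\dot L$.
Since $\dot F\subseteq R$, we may assume that $E=F(x)$ is larger than $F$.
Then $\Gal(E/F)\cong\F_p^{\,n}$ for some $n\geq1$.
As $K$ runs over the subfields of $E$ of degree $p$ over $F$, the group $\Gal(E/K)$ runs over the hyperplanes of $\F_p^{\,n}$.
A nonzero vector lies in $m=(p^{n-1}-1)/(p-1)$ hyperplanes, and the zero vector lies in all $m+p^{n-1}$ of them.
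Hence
\[
\prod_K N_{E/K}(x)=x^{p^{n-1}}\,N_{E/F}(x)^m .
\]
Each $N_{E/K}(x)$ belongs to the group $R\dot L^{p^n}$ by Lemma~\ref{lem:cyclic}, and $N_{E/F}(x)\in\dot F\subseteq R$.
So $x^{p^{n-1}}\in Ry^{p^n}$ for some $y\in\dot L$, that is,
\[
(x/y^p)^{p^{n-1}}\in R.
\]
Applying Lemma~\ref{lem:torsion} $n-1$ times, we obtain $x/y^p\in R$.
\end{proof}

\section{The characterization of $p$-rigid fields}

\subsection{Proof of Theorem A}\label{subsec:proof}
By Lemma~\ref{lem:criterion}, Theorem~A amounts to the next two propositions.

\begin{prop}\label{prop:forward}
If $F$ is $p$-rigid, then $\Gamma$ acts trivially on $\dot L/\dot L^p$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:divisible}, every class is represented by some $r\in R$.
For $\sigma\in\Gamma$ we have $\sigma(r)/r\in\mu_p\subseteq\dot L^p$.
\end{proof}

\begin{prop}
If $\Gamma$ acts trivially on $\dot L/\dot L^p$, then $F$ is $p$-rigid.
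\end{prop}

\begin{proof}
Let $a\in\dot F\smallsetminus\dot F^p$ and $K=F(\sqrt[p]{a})$, and choose $\sigma\in\Gamma$ restricting to a generator of $\Gal(K/F)$.
Let $x\in\dot K$.
Since $L=K(\sqrt[p]{F})$, the hypothesis and \eqref{eq:kummer} give
\[
\sigma(x)/x\in\dot K\cap\dot L^p=\dot F\dot K^p.
\]
So there is $f\in\dot F$ with $\sigma(x)\equiv fx$ modulo $\dot K^p$.
Then $\sigma^i(x)\equiv f^ix$ for all $i$, and as $p$ is odd,
\[
N_{K/F}(x)\equiv f^{p(p-1)/2}\,x^p\equiv1 \pmod{\dot K^p}.
\]
By \eqref{eq:kummer} again, $N_{K/F}(x)\in\dot F\cap\dot K^p=\langle a\rangle\dot F^p$.
\end{proof}

This completes the proof of Theorem~A.

\subsection{Higher layers and non-nested radicals}\label{subsec:higher}
Set $F^{\{2\}}=F^{(2)}$.
For $n\geq2$, let $F^{\{n+1\}}=(F^{\{n\}})^{(2)}$, and let $F^{(n+1)}$ be generated over $F^{(n)}$ by its Galois extensions of degree $p$ which are Galois over $F$.
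For $p$-rigid $F$ these two towers coincide and are generated by non-nested radicals \cite[Proposition~4.2 and Corollary~4.9]{CMQ}.
To recover this we need one case of hereditary rigidity, which now follows from what we have proved.

\begin{lem}\label{lem:Lrigid}
If $F$ is $p$-rigid, then so is $L$.
\end{lem}

\begin{proof}
Rigidity of an element depends only on its $p$th power class.
By Theorem~\ref{thm:divisible} it is thus enough to consider $r\in R\smallsetminus\dot L^p$.
Let $\rho=\sqrt[p]{r}$, $M=L(\rho)$ and $N=N_{M/L}$.
The class of $r$ is fixed by $\Gamma$, so $M/F$ is Galois.
Since $r\notin F$, there is $g\in\Gal(M/F)$ with $g(r)\neq r$.
The element $\xi=g(\rho)/\rho$ satisfies $\xi^p=g(r)/r\in\mu_p\smallsetminus\{1\}$.
So $\xi\in R$, and \eqref{eq:normR} gives $g^p(\rho)/\rho=\xi^p\neq1$.
As $g^p$ is trivial on $L$, it generates $\Gal(M/L)$.

Let $t=g-1$, acting on the $\F_p$-vector space $W=\dot M/\dot M^p$.
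Then $t^p=g^p-1$ and $t^{p^2}=0$.
For $z\in\dot M$, Proposition~\ref{prop:forward} gives
\[
N(g(z)/z)=g(N(z))/N(z)=y^p=N(y)\quad\text{for some }y\in\dot L.
\]
By Hilbert's Theorem 90, the classes in $W$ satisfy $t[z]\in[y]+t^pW$.
Also $t[y]=0$, by Proposition~\ref{prop:forward} again.
Thus $t^2W\subseteq t^{p+1}W$, and nilpotence forces $t^2W=0$.
In particular $g^p$ acts trivially on $W$.
Hence $N(z)\in\dot L\cap\dot M^p=\langle r\rangle\dot L^p$ for all $z\in\dot M$.
\end{proof}

\begin{thm}
Let $F$ be $p$-rigid and put $R_m=\{s: s^{p^m}\in\dot F\}$.
Then
\[
F^{(n)}=F^{\{n\}}=F(R_{n-1})\quad\text{for all }n\geq2.
\]
In particular, every finite Galois $p$-extension of $F$ is contained in some $F(R_m)$.
\end{thm}

\begin{proof}
Put $F_0=F$ and $F_{m+1}=(F_m)^{(2)}$, so that $F^{\{n\}}=F_{n-1}$.
Each $F_m$ is $p$-rigid by Lemma~\ref{lem:Lrigid}.
We claim that
\[
F_m=F(R_m)\quad\text{and}\quad\dot F_m=R_m\dot F_m^{\,p}.
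\]
This is clear for $m=0$.
If it holds for $m$, then the $p$th roots of elements of $\dot F_m$ form the group $R_{m+1}\dot F_m$.
So $F_{m+1}=F(R_{m+1})$.
Since $\dot F_m\subseteq\dot F_{m+1}^{\,p}$, Theorem~\ref{thm:divisible} applied to $F_m$ gives $\dot F_{m+1}=R_{m+1}\dot F_{m+1}^{\,p}$.
This proves the claim.

Let $m\geq1$.
By the claim, $F_m/F$ is Galois, and each Galois extension of $F_m$ of degree $p$ has the form $F_m(\sqrt[p]{s})$ with $s\in R_m$.
Such an extension is Galois over $F$, because for $g\in\Gal(F_m/F)$ we have
\[
g(s)/s\in\mu_{p^m}\subseteq R_{m-1}\subseteq\dot F_{m-1}\subseteq\dot F_m^{\,p}.
\]
By induction on $n$, it follows that $F^{(n)}=F^{\{n\}}$.
Finally, a Galois extension of $F$ of degree $p^m$ is a tower of $m$ cyclic extensions of degree $p$, so it lies in $F_m$.
\end{proof}

\end{document}
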